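\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\coLie}{coLie}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\oK}{{\overline{\mathcal K}}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\oP}{{\overline{\mathcal P}}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\DM}{{\mathcal{DM}}}
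\newcommand{\OS}{{\mathit{OS}}}
\newcommand{\Nis}{{\mathit{Nis}}}
\newcommand{\La}{\Lambda}
\newcommand{\bw}{{\textstyle\bigwedge}}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Artin--Tate motivic sheaves up to bounded torsion]
{Artin--Tate motivic sheaves compute \\ motivic cohomology
up to bounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Positselski's exact category $\F_X^m$ of Artin--Tate motivic sheaves
with coefficients $\Z/m$ on a variety $X$ comes with comparison maps
from the groups $\Ext^i(\Z/m,\Z/m(j))$ to the groups given by
the Beilinson--Lichtenbaum formula.
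 His $K(\pi,1)$-conjecture says that these maps are bijective.
 We prove that their kernels and cokernels are annihilated by
an integer which depends only on the weight~$j$, and not on
the ground field, the variety, the degree~$i$, or the modulus~$m$.
 The prime divisors of this integer do not exceed $\max(2j,j^2/4)$.
 Thus the conjecture holds with $\Q_\ell$-coefficients for every
prime~$\ell$, and in each weight it holds exactly, over all fields,
away from an explicit finite set of primes.
 The proof combines symbols of multiple polylogarithms, Chern classes,
and a uniqueness property of transfers up to bounded torsion.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\medskip

 Let $X$ be an algebraic variety over a perfect field $K$, and let $m$
be an integer invertible in~$K$.
 In answer to a question of Beilinson~\cite[5.10.D(vi)]{Beil},
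Positselski~\cite{Pos} introduced an exact category $\F_X^m$ of
filtered constructible \'etale sheaves of $\Z/m$-modules on~$X$.
 The $j$-th graded piece of such a sheaf is required to have, at every
point, a stalk which is a permutation Galois module twisted
by~$\mu_m^{\ot j}$.
 He also constructed natural maps
\begin{equation} \label{theta}
 \theta_X^{m,i,j}\colon\Ext^i_{\F_X^m}(\Z/m,\Z/m(j))\rarrow
 \mathbb H^i_\Nis(X,\tau_{\le j}\R\rho_*\mu_m^{\ot j}),
\end{equation}
where $\rho$ is the map from the \'etale site to the Nisnevich one.
 For smooth $X$ the target is the motivic cohomology group
$H^i_{\mathcal M}(X,\Z/m(j))$, by the theorem of Voevodsky and
Rost~\cite{Voev}.

 The comparison theorem of~\cite{Pos} is a reduction: the
maps~\eqref{theta} are bijective for all varieties \'etale over $X$
exactly when they are bijective for the residue fields of these
varieties.
 The statement for fields is the $K(\pi,1)$-conjecture, or silly
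filtration conjecture, of~\cite{mat}, for the family of all finite
separable extensions.
 It is verified in~\cite{Pos} for $i\le1$, for $j\le2$, and for fields
of cohomological dimension~$\le1$.
 The analogous conjecture for Tate motives amounts to the Koszulity of
Galois cohomology~\cite{PV,mat}.
 This is known for special classes of fields, such as global
fields~\cite{num} and fields with a finitely generated maximal
pro-$\ell$ Galois group~\cite{MPQT,ETC}.

 Our result (Theorem~\ref{main-theorem}) is that the conjecture is true
up to an error which is bounded in terms of the weight alone.
\emph{For every $j$ there is an integer $b_j\ge1$ which annihilates
the kernel and the cokernel of\/ $\theta_X^{m,i,j}$ for all $K$, $X$,
$m$, and~$i$.
 No prime divisor of $b_j$ exceeds\/ $\max(2j,j^2/4)$.}
 Nothing is assumed about cohomological dimension, roots of unity, or
singularities.
 In particular, for every prime $\ell$ invertible in $K$, including
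$\ell=2$, the error stays bounded as $m$ runs through the powers
of~$\ell$, and it disappears after passing to $\Q_\ell$-coefficients.
 We do not prove that one can take $b_j=1$; that would be the full
conjecture.

 Here is the plan of the proof.
 Over a field $F$ one has to kill a cohomology class with coefficients
in a filtered module $N$ by an admissible embedding of~$N$.
 We embed $N$ in its tensor product with a symmetric power of
the universal Kummer extension, and with one more extension, which
accounts for the cyclotomic tower.
 The cohomology of this tensor product is computed by a Koszul
complex in which all the finite extensions of $F$ and the transfers
between them take part.

 We first study the simpler Koszul complex attached to a single field.
 Chern classes with values in the cohomology of a Lie coalgebra of
polylogarithms, together with the known structure of algebraic
$K$-theory with finite coefficients, allow us to replace Galois
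cohomology by the cohomology of this Lie coalgebra.
 The replacement is natural in the field, but we do not know it to be
multiplicative.
 Naturality turns out to be enough, because multiplication by units
can be expressed through automorphisms of a Laurent series field.
 The required vanishing then follows from the fact that the Lie
coalgebra, taken modulo its weight one part, is cofree up to bounded
torsion.

 The transfers are put back in two different ways.
 For large primes we use induction on the order of a Galois group.
 For small primes such an induction would lose a constant at each step.
 There we show instead that the transfers of a cohomological Mackey
functor can be reconstructed from its restriction maps, in the derived
sense, up to torsion whose exponent does not depend on the group.
 This is done in the Appendix.

 Several ideas are borrowed.
 Cofreeness of the polylogarithmic Lie coalgebra modulo weight one is
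a part of Goncharov's conjectures~\cite{Gon95,Gon01}.
 The functions used in Section~\ref{cofree-secn}, the shape of their
truncated cobracket, and the separation of weights by distribution
relations come from Charlton, Gangl, Radchenko, and
Rudenko~\cite{CGRR}, who deduce cofreeness over $\Q$ from the depth one
case of the depth conjecture.
 Our treatment of correlators follows~\cite{CMRR}.
 Polylogarithmic Chern classes built from configurations of hyperplanes
appear in~\cite{Gon93}, and related cocycles are central to the recent
work of Kupers, Rudenko, and Sierra on number fields~\cite{KRS}.
 The comparison of $K$-theory with truncated \'etale cohomology up to
bounded torsion is due to Kahn~\cite{Kahn}.
 The lifting to polynomials of small degree in
Lemma~\ref{tower-lemma} is a device of Bass and Tate~\cite{BT}.
 The Appendix adapts classical arguments of Steenrod and of Dold and
Puppe~\cite{DP} about symmetric products.

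\Section{Constants and Lie Coalgebras}

 Fix an integer $w\ge2$ and a prime~$\ell$.
 We call $\ell$ \emph{large} if $\ell>\max(2w,w^2/4)$, and \emph{small}
otherwise.
 A \emph{constant} is a power of~$\ell$ which depends only on $\ell$
and~$w$, and which is \emph{equal to\/ $1$ when $\ell$ is large}.
 A family of $\Z_{(\ell)}$-modules is \emph{bounded} if it is
annihilated by a constant.
 An \emph{isogeny} is a map with bounded kernel and cokernel.
 A complex has \emph{amplitude\/ $\le r$} if its cohomology in
the degrees $>r$ is bounded.
 So for large~$\ell$ ``bounded'' means zero.

 If the cohomology objects of a complex in an abelian category are
bounded and lie in a range of degrees depending only on~$w$, then
a constant annihilates the complex in the derived category.
 Hence a morphism with such a cone has an inverse up to a constant.
 We use derived categories with their $\infty$-categorical
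enhancements, so that homotopy colimits and relative tensor products
are functorial.

 Until Theorem~\ref{main-theorem}, the modulus $m$ is a power of~$\ell$,
we write $\La=\Z/m$, and all fields have characteristic different
from~$\ell$.
 We call $m$ \emph{standard} if $m=\ell$ for large~$\ell$, or if
$\ell^4$ divides~$m$ for small~$\ell$.
 For large $\ell$ let $1<\nu<\ell$ be a primitive root modulo~$\ell$;
for small $\ell$ put $\nu=\ell+1$.
 A field $F$ is \emph{special} if it is perfect, its absolute Galois
group is a pro-$\ell$ group, and $x^\nu-1$ splits over~$F$.
 Such a field is infinite, and its algebraic extensions are special.
 Every polynomial of degree prime to $\ell$ has a root in it, so
$x^\nu-y$ splits for all $y\in F$.

\begin{lem} \label{lifting-lemma}
 Let $X_e$, \ $e\ge1$, be complexes of\/ $\Z/\ell^e$-modules with short
exact sequences
$0\to X_a\overset\iota\to X_{a+b}\overset\pi\to X_b\to0$ such that
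the composition $X_{a+b}\to X_a\to X_{a+b}$ is~$\ell^b$.
 Suppose that a power $c$ of~$\ell$ annihilates $H^{\ge2}(X_b)$ for
some $b$ with $\ell c^2\mid\ell^b$.
 Then $\ell^b$ annihilates $H^{\ge2}(X_e)$ for all~$e$.
\end{lem}

\begin{proof}
 We may assume that $e=a+b$ with $a\ge1$.
 Let $x\in H=H^i(X_e)$, \ $i\ge2$.
 Then $cx=\iota y$ for some $y\in H^i(X_a)$, and $cy=\pi x'$ for some
$x'\in H$, since the obstruction lies in $H^{i+1}(X_b)$.
 So $c^2x=\ell^bx'$.
 Thus $c^2H=\ell c^2H$, whence $c^2H=0$.
\end{proof}

 Our Lie coalgebras are positively graded by weight and flat over
the ground ring.
 We denote by $C(\cL)=\bw\cL$ the Chevalley--Eilenberg algebra, with
$\cL$ in cohomological degree~$1$.
 For a free module $V$ of finite rank, $\coLie(V)$ is the graded dual
of the free Lie algebra on~$V^*$; we extend this to flat modules by
filtered colimits.
 It is a quotient of the module of nonempty words in $V$, and its
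cobracket $\delta$ is induced by deconcatenation.
 When $k!$ is invertible, the relations between the words of length $k$
are spanned by the shuffle products.
 The cohomology of $C(\coLie(V))$ consists of the ground ring in
degree~$0$ and of $V$ in degree~$1$.

 Let $X$ be a weight-graded commutative DG-algebra and $P$ a free
module, placed in weight~$1$ and degree~$0$, with a map to
the cocycles of degree~$1$ in~$X_1$.
 The \emph{Koszul complex} $\Kos(P,X)$ is $\Sym(P)\ot X$ with
the differential extending this map as a derivation.

\begin{lem} \label{lie-lemma}
 Let $\cL$ be a Lie coalgebra over~$\La$.
 Consider only the weights\/~$\le w$.

\textup{(a)} If $c$ annihilates $H^{>r}C(\cL)$ and $\cL\to\cL''$ is
a surjection of Lie coalgebras, then $c^{w+1}$ annihilates
$H^{>r}C(\cL'')$.

\textup{(b)} If $\cL'\subset\cL$ is a subcoalgebra with flat quotient,
then $C(\cL)$ has a filtration by DG-modules over $C(\cL')$ with
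the quotients $C(\cL')\ot C(\cL/\cL')_b$, \ $b\ge0$.

\textup{(c)} If a free module $P$ maps onto a direct summand $V$
of~$\cL_1$ and $C(\cL/V)$ has amplitude~$\le r$, then so does\/
$\Kos(P,C(\cL))$.
\end{lem}

\begin{proof}
 (a) This is a form of the Shirshov--Witt theorem.
 Flat $\La$-modules are free, so
$\Tor^{\bigwedge\cL}(\bw\cL'',\La)$ is the divided power algebra on
the kernel, placed in total degree~$0$.
 Hence $M=C(\cL'')\ot^{\mathbb L}_{C(\cL)}\La$ is a free module in
degree~$0$.
 Filtering a semifree resolution of $C(\cL'')$ by the weight of
the generators, we get the quotients $C(\cL)\ot M_b$, \ $b\ge0$.

 (b) Take the submodules generated by the elements of weight~$\le b$.

 (c) Apply (b) with $\cL'=V$, and write $P=P'\oplus V$.
 The quotients of the resulting filtration are
$\Sym(P')\ot\Kos(V,\bw V)\ot C(\cL/V)_b$.
 The middle factor is a de Rham complex, and multiplication by $k$ is
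null-homotopic on its part of weight~$k$.
\end{proof}

\Section{Cohomology of Filtered Galois Modules}

 Let $F$ be a field with a separable closure $\overline F$ and
the Galois group~$G$.
 Let $\F_F$ be the category of finitely filtered discrete
$\La[G]$-modules $N$ such that $\gr^jN\ot\mu_m^{\ot-j}$ is a direct
summand of a finitely generated permutation module for every~$j$.
 A triple is exact if its associated graded triple is split exact.
 This is the idempotent completion of $\F^m_{\Spec F}$, so it has
the same $\Ext$ groups (cf.~\cite[Section~6]{Pos}).
 The \emph{weights} of $N$ are the $j$ with $\gr^jN\ne0$.
 If they are all~$\le n$, then
\begin{equation} \label{ext-vanishing}
 \Ext^i_{\F_F}(\La,N)=0 \quad\text{for } i>n
\end{equation}
by~\cite[Theorem~6.1(1)]{mat}.

 For any finitely filtered discrete module $N$, define a subcomplex
of the standard cochain complex by
$$
 \K(N)^i=\K(F,N)^i=\{x\in C^i(G,\Fil^iN)\mid
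 dx\in C^{i+1}(G,\Fil^{i+1}N)\}.
$$
 The subcomplexes $\K(\Fil^jN)$ filter it with the quotients
$\tau_{\le j}C^*(G,\gr^jN)$.
 It follows that $\K$ is exact on triples with split associated graded,
satisfies Shapiro's lemma, and commutes with filtered colimits.
 Since $H^0\K(N)=\Hom(\La,N)$, we obtain a morphism of
$\delta$-functors on $\F_F$
$$
 \theta^i_N\colon\Ext^i_{\F_F}(\La,N)\rarrow H^i\K(N).
$$
 For $N=\La(j)$ it is the map~\eqref{theta}, as both are induced by
forgetting the filtration.
 The map $\theta_N^0$ is bijective.
 The map $\theta_N^1$ is surjective, because a $1$-cocycle with values
in $\Fil^1N$ defines an extension of $\La$ by $N$ with split
associated graded.

 Put $F^\circ=F$ for large~$\ell$, and $F^\circ=F(\mu_{\ell^\infty})$
for small~$\ell$.
 Let $\oK(N)^i$ be the image of $H^i(F,\gr^iN)$ in
$H^i(F^\circ,\gr^iN)$.
 The connecting maps make $\oK(N)$ a complex, and there is an obvious
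map $\K(N)\to\oK(N)$.
 In invariant terms, $\K(N)$ is the $\Fil^0$ of the connective cover
of $\R\Gamma(F,N)$ in the Beilinson t-structure~\cite[Section~5.1]{BMS},
and $\oK(N)$ is a quotient of its zeroth cohomology object.
 So both functors are natural in $F$ and lax symmetric monoidal,
compatibly with the map between them.
 In particular, we have a map of weight-graded $E_\infty$-algebras
$$
 T(F)=\textstyle\bigoplus_j\K(\La(j))\rarrow
 A(F)=\bigoplus_j\oK(\La(j)).
$$
 Here $T_j(F)=\tau_{\le j}\R\Gamma(F,\mu_m^{\ot j})$, while $A_j(F)$ is
concentrated in degree~$j$.

 We will need two filtered modules.
 Let $S\subset\overline F{}^\times$ be a $G$-stable subset, and
$\pi\colon\Z[S]\to\overline F{}^\times$ the tautological map.
 The group of pairs $(p,u)\in\Z[S]\times\overline F{}^\times$ with
$u^m=\pi(p)$, taken modulo the pairs $(mp,\pi(p))$, is the Kummer
extension of $\La[S]$ by~$\La(1)$.
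 Let $W_S$ be its twist by $(-1)$, and put
$$
 I_S=\Sym^wW_S, \qquad I=I_{\overline F{}^\times}.
$$
 The graded pieces of $I_S$ are the twisted permutation modules
$\Sym^q(\La[S])(-q)$, \ $0\le q\le w$.
 If $S\subset F^\times$ and $a\le w$, then
$\oK(I_S(a))=\Kos(\La[S],A(F))_a$.

 For the second module assume, if $\ell$ is small, that
$\mu_{\ell^2}\subset F$.
 Then $\Gamma=\Gal(F^\circ/F)$ is trivial or isomorphic to~$\Z_\ell$.
 Let $B$ be the module of locally constant functions $\Gamma\to\La$,
with $\Fil^{-1}B=B$, \ $\Fil^0B=\La$, and $\Fil^1B=0$.
 If $\Gamma$ is nontrivial and $\gamma$ is its generator, then
$\gamma-1$ identifies $\gr^{-1}B$ with the module of all locally
constant functions.
 The latter is unchanged by cyclotomic twists.
 So $I$ and $B$ are filtered unions of objects of $\F_F$ of
weights~$\le0$ with $\Fil^0=\La$.

\begin{lem} \label{two-triangles}
 Let $m$ be standard and $\mu_m\subset F$.
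 Then the map $\K(N)\to\oK(N)$ factors as
$\K(N)\to\K(N\ot B)\to\oK(N)$.
 The cone of the first arrow is zero or quasi-isomorphic to
$\K(F^\circ,N(-1))$.
 The fiber of the second arrow is quasi-isomorphic to
$\K(F^\circ,N(-1))$.
\end{lem}

\begin{proof}
 The cone of the first arrow is $\K(N\ot\gr^{-1}B)$, and Shapiro's
lemma applies.
 The second arrow is induced by the projection of
$\Fil^i(N\ot B)=\Fil^iN\ot1+\Fil^{i+1}N\ot B$ to $\gr^iN$.
 Let $B'$ be the module $B$ placed entirely in weight~$-1$.
 The subcomplex $\K(N\ot B')\simeq\K(F^\circ,N(-1))$ goes to zero.
 To see that $\K(N\ot B)/\K(N\ot B')\to\oK(N)$ is a quasi-isomorphism,
we may assume that $N$ has a single weight~$n\ge0$.
 The quotient is then the two-term complex given by the inclusion of
the $n$-cocycles of $N$ which become coboundaries in $N\ot B$ into all
the $n$-cocycles.
 Its cohomology is $\oK(N)^n$.
\end{proof}

\Section{Correlators}

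 For large $\ell$ put $R=\Z/\ell$ and $V_F=F^\times/\ell$.
 For small $\ell$ put $R=\Z_{(\ell)}$ and
$V_F=R\ot(F^\times/\mathrm{torsion})$.
 The class of $x\in F^\times$ in the flat $R$-module $V_F$ is denoted
by~$(x)$.
 Note that $(-x)=(x)$.

 Let $V$ be a flat module and $\omega_{ij}=\omega_{ji}\in V$ any
family of elements indexed by pairs of distinct indices.
 Define $\Cor_\omega(0,\dots,r)\in\coLie_r(V)$ recursively by
$\Cor_\omega(i,j)=\omega_{ij}$ and
\begin{equation} \label{cobracket}
 \delta\Cor_\omega(0,\dots,r)=\sum_{i}\sum_{k=1}^{r-1}
 \Cor_\omega(i,\dots,i+k)\wedge\Cor_\omega(i+k+1,\dots,i+r,i),
\end{equation}
with the indices taken modulo $r+1$.
 A term corresponds to a cut of the circle from the \emph{pivot}~$i$ to
a gap not adjacent to it.
 The right-hand side is a cocycle by the co-Jacobi identity for this
cobracket of Goncharov (see~\cite[Section~2.1]{CMRR}), so it determines
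a unique element, which is cyclically symmetric.

 For $x_0$,~\dots, $x_r\in F$ take $\omega_{ij}=(x_i-x_j)$, with
$\omega_{ij}=0$ when $x_i=x_j$.
 The resulting \emph{correlators} $\Cor(x_0,\dots,x_r)$ span a Lie
subcoalgebra $\cP(F)\subset\coLie(V_F)$ with $\cP_1(F)=V_F$.
 The next lemma is essentially contained
in~\cite[Sections~2.1--2.2]{CMRR}.

\begin{lem} \label{correlator-lemma}
\textup{(a)} If the $x_i$ are not all equal and
$\omega_{ij}=(x_i-x_j)$ whenever $x_i\ne x_j$, then
$\Cor_\omega(0,\dots,r)=\Cor(x_0,\dots,x_r)$.

\textup{(b)} For $r\ge2$ the correlator is invariant under
the substitutions $x_i\mapsto ax_i+b$, \ $a\ne0$.

\textup{(c)} Let $F'$ be a discretely valued field with
a uniformizer~$t$ and the residue field~$F$.
 The leading term map $V_{F'}\to V_F\oplus R(t)$ takes $\cP(F')$ into
$\cP(F)\oplus R(t)$.
\end{lem}

\begin{proof}
 (a) We use induction on~$r$.
 A cyclic interval $i$,~\dots, $i+k$ on which $x$ is constant occurs
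twice in~\eqref{cobracket}: as a first factor with the pivot~$i$, and
as a second factor with the pivot~$i+k$.
 The two complementary factors are equal by induction, so these terms
cancel.
 In the remaining terms the induction assumption applies to both
factors.

 (b) By (a) it suffices to add the same element $v$ to all
the~$\omega_{ij}$.
 By induction this changes~\eqref{cobracket} by
$v\wedge\sum_i(c_{i+1}-c_i)=0$, where $c_i$ is the correlator with
the index $i$ omitted.

 (c) For $r\ge2$ we may assume by (b) that the $x_i$ are integral and
not all congruent.
 By (a) the image is then the correlator of their residues.
\end{proof}

 Now let $F$ be special.
 A \emph{letter} is a pair $(y,r)$ with $y\in F^\times$ and $r\ge1$;
its degree is~$r$.
 Letters are multiplied by the rule $(y,r)(y',r')=(yy',r+r')$, and this
defines the quasi-shuffle product $*$ on words~\cite{Hof}.
 The linear operator
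$$
 \Psi(y,r)=\nu^{r-1}\textstyle\sum_{z^\nu=y}(z,r),
$$
with the roots counted with multiplicities, respects the multiplication
of letters.
 We let it act on words letter by letter.
 To a word $u=(y_1,r_1)\cdots(y_k,r_k)$ of degree $d$ we attach
the sequence
$$
 (x_0,\dots,x_d)=(z_0,0^{r_1-1},z_1,\dots,0^{r_k-1},z_k),
 \qquad z_k=1,\quad z_{i-1}=z_i/y_i,
$$
where $0^n$ stands for $n$ zeros.
 For $s\ge1$ put
$$
 Z_s(u)=(-1)^k\bigl(\Cor(0^s,x_0,\dots,x_d)-
 \Cor(0^{s+1},x_0,\dots,x_{d-1})\bigr)\in\cP_{s+d}(F).
$$

\begin{lem} \label{two-identities}
 One has $Z_s(u*v)=0$ for nonempty words $u$ and~$v$, and
$\nu^sZ_s(\Psi u)=Z_s(u)$.
\end{lem}

\begin{proof}
 First let the $y_i$ be independent complex variables, $0<|y_i|<1$.
 Termwise integration gives
$$
 (-1)^k\sum_{s\ge0}t^s\,\mathrm I(0;0^s,x_0,\dots,x_{d-1};1)=
 \sum_{0<n_1<\dots<n_k}\ \prod_i\frac{y_i^{n_i}}{(n_i+t)^{r_i}},
$$
where $\mathrm I$ is the usual iterated integral, regularized at~$0$.
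 Denote this series by $Z(u;t)$.
 From the right-hand side we see that $Z(u*v;t)=Z(u;t)Z(v;t)$ and
$Z(\Psi u;t)=Z(u;t/\nu)$.
 By Chen's theorem~\cite{Chen}, a homogeneous relation between iterated
integrals implies the same relation between their symbols, with
products turning into shuffle products.
 The symbol of $\mathrm I(a_0;a_1,\dots,a_r;a_{r+1})$ modulo shuffles
is $\Cor(a_1,\dots,a_{r+1})-\Cor(a_0,\dots,a_r)$
\cite[Section~1.2]{CMRR}.
 So both identities hold in $\Q\ot\coLie(D)$.
 Here $D$ is the free abelian group on the $y_i$ and the polynomials
$1-\zeta\prod_{i\in J}y_i$, with $\zeta^\nu=1$ and $J$ nonempty.
 As $\coLie(D)$ is torsion-free, the identities hold integrally.

 To specialize, map $\Z[\mu_\nu][y_i^{\pm1}]$ to $F$; for the second
identity take the $\nu$-th roots of the letters as the variables.
 Send each generator of $D$ to the class of its value, or to $0$ if
the value vanishes.
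 Every difference of two entries whose value is nonzero then goes to
the class of this value.
 It remains to apply Lemma~\ref{correlator-lemma}(a).
\end{proof}

\Section{Cofreeness up to Bounded Torsion} \label{cofree-secn}

 In this section $F$ is special and $\oP=\cP(F)/V_F$.
 We keep only the weights~$\le w$ of~$\oP$; they form a subcoalgebra.

\begin{prop} \label{cofree-prop}
 For standard $m$, the complex $C(\oP/m)$ has amplitude~$\le1$ in
the weights\/~$\le w$.
\end{prop}

 Write $[x_0,\dots,x_d]_s=\Cor(0^s,x_0,\dots,x_d)$.
 Let $D_d\subset\oP$ be spanned by the elements $[x_0,\dots,x_e]_s$
with $s\ge1$ and $e\le d$.
 Then $D_0=0$, since a cofree Lie coalgebra on one generator vanishes
in the weights~$\ge2$.
 By translation invariance any $\Cor(x_0,\dots,x_e)$ lies in~$D_{e-1}$.
 By cyclic symmetry $[x_0,\dots,x_d]_s\in D_{d-1}$ if $x_0x_d=0$.
 Rescaling to $x_d=1$, we see that $D_d$ is spanned by the $Z_s(u)$
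with $\deg u\le d$.

\begin{lem} \label{depth-lemma}
 For a word $u$ of degree~$d$ one has
$$
 \delta Z_s(u)\equiv-\sum_{u=u'u''}\ \sum_{s'+s''=s}
 Z_{s'}(u')\wedge Z_{s''}(u'')\quad\text{modulo}\quad
 \sum_{d'+d''<d}D_{d'}\wedge D_{d''},
$$
where the words $u'$, $u''$ are nonempty and $s'$, $s''\ge1$.
\end{lem}

\begin{proof}
 Apply~\eqref{cobracket} to $[x_0,\dots,x_d]_s$.
 If the pivot is one of the $s$ initial zeros, then either one factor
consists of zeros only, or the entries $x_0$,~\dots,~$x_d$ are divided
between the two factors and the term has filtration~$\le d-1$.
 If the pivot is $x_k$ and one factor contains none of the initial
zeros, then this factor is of the form
$\Cor(x_i,\dots,x_{i+e})\in D_{e-1}$, and the other one lies
in~$D_{d-e}$.
 The remaining terms are
$[x_k,\dots,x_d]_{s''}\wedge[x_0,\dots,x_k]_{s'}$.
 They have filtration $\le d$, and even $\le d-1$ unless $0<k<d$ and
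$x_k\ne0$.
 In particular, $\delta$ respects the filtration, so the second summand
of $Z_s(u)$ does not contribute.
\end{proof}

 We now build a universal source for this formula.
 Let $Y$ be the free $R$-module on the letters, and let
$\cQ=\coLie(R[\psi]\ot Y)$, graded by the degree~$d$.
 Multiplication by the variable $\psi$ induces a coalgebra
endomorphism of~$\cQ$, also denoted by~$\psi$.
 Put
$$
 \cU=\textstyle\bigoplus_{s,d\ge1}\cU_{s,d}, \qquad
 \cU_{s,d}=\cQ_d/(\nu^s\psi-1)\cQ_d,
$$
with $\cU_{s,d}$ in weight $s+d$, and write $q_s$ for the class
of~$q\in\cQ_d$.
 If $\delta q=\sum q'\wedge q''$, set
$\delta q_s=\sum\sum_{s'+s''=s}q'_{s'}\wedge q''_{s''}$.
 Since $\psi$ raises the polynomial degree, $\nu^s\psi-1$ is injective
modulo~$\ell$.
 So $\cU$ is flat, and it is a Lie coalgebra.

\begin{lem} \label{universal-lemma}
 For every~$m$, the complex $C(\cU/m)$ has amplitude~$\le1$ in
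the weights\/~$\le w$.
\end{lem}

\begin{proof}
 Fix a bidegree $(s_0,d_0)$ with $s_0+d_0\le w$.
 The components with $s>s_0d$ form a coideal.
 The quotient $\cU^\flat$ has the same Chevalley--Eilenberg complex as
$\cU$ in the bidegree $(s_0,d_0)$.
 The map $\cQ\to\cU^\flat$, \ $q\mapsto\sum_sq_s$, is a morphism of Lie
coalgebras graded by~$d$.
 Let $\cU'$ be its image; it is flat.
 By Lagrange interpolation, the components of $\cU^\flat/\cU'$ with
$d\le d_0$ are annihilated by the product of the numbers
$\nu^s-\nu^{s'}$ over $1\le s'<s\le w^2/4$.
 For large $\ell$ this product is a unit.
 So in the degree $d_0$ the inclusion $C(\cU')\to C(\cU^\flat)$ has
an inverse up to a constant.
 Finally, $H^{\ge2}C(\cU'/m)=0$ in this degree by
Lemma~\ref{lie-lemma}(a), since $\cQ$ is cofree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cofree-prop}]
 Hoffman's exponential~\cite{Hof} is an isomorphism from the shuffle to
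the quasi-shuffle Hopf algebra.
 It preserves the degree and commutes with~$\Psi$.
 In the degrees $\le w$ it and its inverse have denominators
dividing~$w!$.
 Let $\psi$ act on the letters by~$\Psi$.
 By Lemma~\ref{two-identities}, the maps $-(w!)^dZ_s\circ\exp$ descend
to a linear map $\varphi\colon\cU\to\oP$ in the weights~$\le w$.
 (For small $\ell$ we use here that $\oP$ is torsion-free.)
 It takes $\cU_{*,d}$ into $D_d$, and
$c_1D_d\subset\varphi(\cU_{*,\le d})$ for a constant~$c_1$.
 By Lemma~\ref{depth-lemma}, it commutes with $\delta$ up to terms of
lower filtration.

 If $\ell$ is large, then $\cU\to\gr^D\oP$ is a surjection of Lie
coalgebras over a field.
 Lemmas~\ref{universal-lemma} and~\ref{lie-lemma}(a) give
the assertion for $\gr^D\oP$, and hence for~$\oP$.

 If $\ell$ is small, then $\gr^D\oP$ need not be flat, and we rescale
instead.
 Choose an integer $\lambda$, put $\varphi'=\ell^{\lambda d}\varphi$
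on~$\cU_{*,d}$, and let $\cP'\subset\oP$ be the image of~$\varphi'$.
 It is flat and contains $c_1\ell^{\lambda d}D_d$ for every~$d$.
 Therefore
$$
 \delta\varphi'(x)-(\varphi'\wedge\varphi')(\delta x)\in m_1\bw^2\cP'
 \quad\text{for } x\in\cU,\qquad m_1=\ell^\lambda/c_1^2.
$$
 So for $m_1>1$ the module $\cP'$ is a subcoalgebra, and
$\cU/m_1\to\cP'/m_1$ is a surjection of flat Lie coalgebras.
 By the same two lemmas, $H^{\ge2}C(\cP'/m_1)$ is annihilated by
a constant~$c_2$ which does not depend on~$\lambda$.
 Now fix $\lambda$ so that $m_1=\ell c_2^2$.
 By Lemma~\ref{lifting-lemma}, the complex $C(\cP'/m)$ has
amplitude~$\le1$ for all~$m$.
 Since $\oP/\cP'$ is bounded, the same holds for $C(\oP/m)$.
\end{proof}

\Section{Hyperplane Arrangements and Chern Classes}

 In this section and the next one, $m$ is standard, and the fields are
infinite and contain~$\mu_m$.
 They need not be special.

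 Let $U$ be the complement of finitely many $F$-rational hyperplanes
in an affine space.
 Define $V_U\subset V_{F(U)}$ using the invertible functions on~$U$,
and put $\cP(U)=\cP(F(U))\cap\coLie(V_U)$.
 As $V_U$ is a pure submodule, this is a Lie subcoalgebra.
 Put $E(U)=C(\cP(U)/m)$.
 Let $T_j(U)=\tau_{\le j}\R\Gamma_{\acute et}(U,\mu_m^{\ot j})$, and let
$A_j(U)$ be the image of $H^j(U,\mu_m^{\ot j})$ in
$H^j(U_{F^\circ},\mu_m^{\ot j})$, placed in degree~$j$.
 Below, $X$ stands for any of the three algebras $T$, $A$,~$E$.
 There are natural maps $\mathcal O(U)^\times[-1]\to X_1(U)$.

 Let $f_1$,~\dots,~$f_n$ be affine-linear functions whose pairwise
differences are invertible on~$U$.
 We say that
$U'=(U\times\mathbb A^1)\setminus\bigcup_i\{t=f_i\}$ is an
\emph{elementary fibration} over~$U$.
 A complement is \emph{of fiber type} if it is obtained from a point by
elementary fibrations.

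\begin{lem} \label{fibration-lemma}
 The quotient $\cP(U')/\cP(U)$ is the cofree Lie coalgebra on
the classes $e_i=(t-f_i)$.
 It is spanned by the correlators $\Cor(t,f_{i_1},\dots,f_{i_r})$.
 The $H^*X(U)$-module $H^*X(U')$ is free with the basis
$1$, $e_1$,~\dots,~$e_n$.
\end{lem}

\begin{proof}
 We have $V_{U'}=V_U\oplus R^n$.
 By~\eqref{cobracket}, the projection $\cP(U')\to\coLie(R^n)$ takes
the indicated correlator to the class of the word
$e_{i_1}\cdots e_{i_r}$.
 So it is surjective.

 To find its kernel, extend the scalars to the fraction field of $R$
and pair $\cP(U')$ with the Lie polynomials in the linear functionals
$\phi\in V_U^*$ and~$e_i^*$.
 The annihilator of $\cP(U')$ is an ideal.
 The cobrackets of correlators of weight~$2$ are Steinberg elements, so
the tame symbol along $t=f_i$ vanishes on them.
 Composing it with $\phi$, we see that the ideal contains
$[\phi,e_i^*]+\sum_{k\ne i}\phi((f_i-f_k))[e_k^*,e_i^*]$.
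 Modulo the ideal, every Lie monomial involving some $e_i^*$ is
therefore a Lie polynomial in the $e_k^*$ alone.
 Hence the kernel lies in $\coLie(V_U)$.
 By Lemma~\ref{correlator-lemma}(c), applied to $F(U)(t)$, it lies
in~$\cP(F(U))$.
 So it equals~$\cP(U)$.

 The last assertion follows from Lemma~\ref{lie-lemma}(b) for $E$, and
from the Gysin sequence for $T$ and~$A$.
\end{proof}

 In particular, for $U$ of fiber type $\delta\cP_2(U)$ is spanned by
Steinberg elements in the invertible functions, and we have maps of
algebras $E(U)\to A(U)\leftarrow T(U)$.

 Put $g=2w$.
 Endow $\PP=\PP^{g-1}_F$ with the topology whose closed sets are
the finite unions of $F$-rational linear subspaces.
 The complements of fiber type form a basis of it.
 Indeed, every point of an open set $U$ specializes to a rational point
$x\in U$.
 A general line through $x$ meets the removed hyperplanes at distinct
points, so we can project along it and use induction on the dimension.
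 Sheafifying, we get three sheaves of algebras $\mathcal X$ on~$\PP$,
with maps $\mathcal E\to\mathcal A\leftarrow\mathcal T$.
 The bundle $\mathcal O(1)$ defines compatible classes
$h\in\mathbb H^2(\PP,\mathcal X_1)$.

\begin{lem} \label{bundle-lemma}
 The $H^*X(F)$-module $\mathbb H^*(\PP,\mathcal X)$ is free with
the basis $1$, $h$,~\dots,~$h^{g-1}$.
\end{lem}

\begin{proof}
 Let $\OS^*(U)$ be the Orlik--Solomon algebra~\cite{OT}.
 For $U$ of fiber type it is defined by quadratic relations, and
the products of at most one $e_i$ from each fibration form its basis.
 Filter $H^*X(U)$ by the number of nonconstant factors~$(f)$.
 The Steinberg relation and Lemma~\ref{fibration-lemma} identify
the associated graded algebra with $H^*X(F)\ot\OS^*(U)$, naturally
in~$U$.
 Since $h$ is a global class, it suffices to show that the cohomology
of $\PP$ with coefficients in the sheaf associated with $M\ot\OS^*$
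is $M[h]/h^g$, for every abelian group~$M$.

 For a linear subspace $Z$, let $\OS^*(\eta_Z)$ be the colimit over
the open subsets of~$Z$.
 The residue maps define an augmented complex
$$
 0\rarrow\OS^q(U)\rarrow\OS^q(\eta_\PP)\rarrow
 \bigoplus_{\operatorname{codim}Z=1}\OS^{q-1}(\eta_Z)\rarrow
 \bigoplus_{\operatorname{codim}Z=2}\OS^{q-2}(\eta_Z)\rarrow\dotsb,
$$
where $Z$ runs over the subspaces meeting~$U$.
 For a hyperplane $H$ meeting $U$, the deletion--restriction
sequence~\cite[Chapter~3]{OT}
$$
 0\rarrow\OS^q(U)\rarrow\OS^q(U\setminus H)\rarrow
 \OS^{q-1}(U\cap H)\rarrow0
$$
and induction on the dimension show that the cohomology of this complex
does not change when $H$ is removed.
 In the limit the complex is acyclic, so it is acyclic for every
complement~$U$.
 Its terms are torsion-free.
 Tensoring with $M$ we thus obtain a flasque resolution, which shows
that our sheaf has the sections $M\ot\OS^q(U)$ and no higher cohomology
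on~$U$.
 Now use the covering of $\PP$ by the coordinate charts.
 On their intersections $\OS^*$ is the exterior algebra on
the invertible ratios of coordinates.
 The \v Cech complex is the familiar one that computes
$H^*(\PP,\Omega^*)$ by logarithmic forms, and its cohomology
is $M[h]/h^g$.
\end{proof}

 Let $\mathcal C$ be any small category of fields of the kind
considered here.
 The above objects are functorial with respect to the morphisms of
$\mathcal C$ and the action of $GL_g(F)$, and $h$ is a class on
the whole resulting diagram of spaces.
 So the decomposition in Lemma~\ref{bundle-lemma} holds in the derived
category of diagrams.
 The coefficients in the expansion of $h^g$ are morphisms
$$
 c_j^X\colon C_*(GL_g(F),\La)\rarrow X_j(F)[2j],\qquad 1\le j\le g,
$$
in the derived category of functors on~$\mathcal C$.
 By construction, $c_j^E$ and $c_j^T$ have the same image~$c_j^A$,
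and $c_j^T$ lifts the usual \'etale Chern class.

\Section{Factorization of the Koszul Complex}

 We call a morphism \emph{natural} if it is defined in the derived
category of functors.
 The constants do not depend on the indexing category.

\begin{prop} \label{section-prop}
 For $a\le w$ there is a natural morphism $s\colon T_a\to E_a$ whose
composition with $E_a\to A_a$ is a constant multiple of the canonical
map $T_a\to A_a$.
\end{prop}

\begin{proof}
 The case $a=0$ is trivial.
 In this proof the truncations are homological.
 Let $\mathbf k$ be the connected cover of the $K$-theory spectrum
of~$F$, so that $\Omega^\infty\mathbf k=BGL(F)^+$, and put
$M=\widetilde C_*(\Omega^\infty\mathbf k,\La)$.
 By Suslin's stability theorem~\cite{Sus}, the map
$H_q(GL_g(F))\to H_q(GL(F))$ is bijective for $q\le g$.
 Hence the Chern classes define morphisms
$$
 c^T\colon\tau_{\le g}M\rarrow
 \Pi=\tau_{\le g}\textstyle\bigoplus_{j=1}^gT_j[2j], \qquad
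 c_a^E\colon\tau_{\le g}M\rarrow E_a[2a].
$$
 As $T_a[2a]$ is a summand of $\Pi$, it is enough to find a natural
right inverse to $c^T$ up to a constant.

 Let $\eta\colon K_q(F,\La)\to H_q(M)$ be the Hurewicz map, where
$1\le q\le g$.
 We claim that $c^T\eta$ is an isogeny (cf.~\cite{Kahn}).
 By~\cite{Voev}, the motivic cohomology ring of $F$ with coefficients
in $\La$ is a polynomial ring over $K^{\mathrm M}_*(F)/m$.
 So the multiplicative motivic spectral sequence~\cite{FS} degenerates,
and $K_*(F,\La)$ is spanned by the products
$\beta^n\{x_1,\dots,x_i\}$, where $\beta$ is the Bott element of
a primitive root~$\zeta$.
 By Soul\'e's product formula~\cite{Sou,Wei}, the class $c_j$ takes such
a product to $\pm(j-1)!\,\zeta^{\ot n}\cup(x_1)\cup\dots\cup(x_i)$ if
$j=n+i$, and to $0$ otherwise.
 The claim now follows from the norm residue isomorphism.
 (For $\ell=q=2$ the map $\eta$ is additive only modulo $2$-torsion,
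which costs a constant.)

 The Goodwillie tower of $\Sigma^\infty\Omega^\infty$ (see~\cite{AK})
gives a natural tower under $M$ with the layers
$(\mathbf k_\La^{\ot n})_{h\mathfrak S_n}$, \ $n\ge1$, where
$\mathbf k_\La=\mathbf k\wedge H\La$.
 The fiber of the map from $M$ to its $g$-th stage has no homology in
the degrees~$\le g$.
 Let $\varepsilon\colon M\to\mathbf k_\La$ be the map to the first
stage, and let $\chi$ be the endomorphism of the tower induced by
multiplication by $\nu$ on~$\mathbf k$.
 Multiplication by $n!$ on the $n$-th layer factors through
$\mathbf k_\La^{\ot n}$, so $n!(\chi-\nu^n)$ vanishes on this layer.
 Put $p(x)=\prod_{n=2}^gn!(x-\nu^n)$.
 Then $p(\chi)\colon M\to\tau_{\le g}M$ vanishes on the fiber
of~$\varepsilon$.
 So it equals $\sigma\varepsilon$ for some natural
$\sigma\colon\mathbf k_\La\to\tau_{\le g}M$.

 On the image of $\eta$ the map $\chi$ acts by~$\nu$, so
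$\sigma\varepsilon\eta=p(\nu)\eta$.
 The integer $p(\nu)$ is nonzero, and it is prime to $\ell$ if $\ell$ is
large.
 The stable Hurewicz map $\varepsilon\eta$ is an isogeny for $q\le g$,
since the positive stable stems are finite and have no $\ell$-torsion
below the degree $2\ell-3$.
 Thus $c^T\sigma\colon\tau_{\le g}\mathbf k_\La\to\Pi$ is an isogeny on
homology, and it has an inverse up to a constant.
\end{proof}

\begin{prop} \label{factorization-prop}
 Let $S\subset F^\times$ and $a\le w$.
 A constant multiple of the map $\K(I_S(a))\to\oK(I_S(a))$ factors
through\/ $\Kos(\La[S],E(F))_a$, naturally in the pair $(F,S)$.
\end{prop}

\begin{proof}
 Write $X=X(F)$, and let $X'$ be the free $X$-module on one generator
of weight~$1$ and degree~$1$.
 We have a map $X'\ot^{\mathbb L}_\Z F^\times\to X$.
 For a complex of abelian groups $\Delta$ with a map
$F^\times\to\Delta$, let $X\langle\Delta\rangle$ be the homotopy pushout
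of
$$
 X\longleftarrow X'\ot^{\mathbb L}_\Z F^\times\rarrow
 X'\ot^{\mathbb L}_\Z\Delta.
$$
 Let $\Delta_S$ be the cone of $\Z[S]\to F^\times$, and let $X_S$ be
the $w$-th tensor power of $X\langle\Delta_S\rangle$ over~$X$.
 The module $X\langle\Delta_S\rangle$ is the cone of multiplication
$X'\ot\Z[S]\to X$.
 Since $\K$ and $\oK$ are lax monoidal and the graded pieces of $W_S$
are sums of Tate objects, the map $T_S\to A_S$ is identified in
weight $a$ with $\K(W_S^{\ot w}(a))\to\oK(W_S^{\ot w}(a))$.

 Put $F'=F((t_1))\cdots((t_w))$.
 Let $\Sigma_1$ be the free group on~$S$.
 The group $\Sigma=\Sigma_1^w$ acts on $F'$ over~$F$: the generator
$u\in S$ of the $k$-th factor takes $t_k$ to $ut_k$ and fixes the other
variables.
 Put $\Delta_k=F^\times\times t_k^\Z$ and
$$
 X^+=X\langle\Delta_1\rangle\ot_X\dots\ot_XX\langle\Delta_w\rangle.
$$
 Multiplication gives a $\Sigma$-equivariant map $X^+\to X(F')$.
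 For $X=A$ it is an isomorphism, as the cohomology of a Laurent series
field is a free module on $1$ and~$(t)$.
 For $X=E$ we have $E^+=E\ot\bw((t_1),\dots,(t_w))$, and
Lemma~\ref{correlator-lemma}(c) provides an equivariant retraction
$E(F')\to E^+$.
 It is compatible with the maps to $A(F')=A^+$, because principal units
are $m$-th powers.

 The homology of $\Sigma_1$ with coefficients in $\Delta_k$ is computed
by the two-term complex $\Z[S]\ot\Delta_k\to\Delta_k$, \
$[u]\ot xt_k^n\mapsto u^n$.
 The complex $\Delta_S$ is a retract of it.
 The inclusion is $[u]\mapsto[u]\ot t_k$, \ $x\mapsto x$, and
the retraction is $[u]\ot xt_k^n\mapsto n[u]$, \ $xt_k^n\mapsto x$.
 These maps are compatible with the unit and the augmentation of
the chain complexes with trivial coefficients $\Z$ and~$F^\times$.
 Hence $X\langle\Delta_S\rangle$ is a retract of the homotopy
coinvariants $X\langle\Delta_k\rangle_{h\Sigma_1}$, and $X_S$ is
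a retract of~$X^+_{h\Sigma}$, functorially in~$X$.

 Being natural, the morphism $s$ for the field $F'$ is
$\Sigma$-equivariant.
 In weight $a$ we can therefore form the composition
$$
 T_S\rarrow T^+_{h\Sigma}\rarrow T(F')_{h\Sigma}\overset s\rarrow
 E(F')_{h\Sigma}\rarrow E^+_{h\Sigma}\rarrow E_S.
$$
 Followed by $E_S\to A_S$, it gives a constant multiple of
$T_S\to A_S$.
 Finally, precompose it with the symmetrization $I_S\to W_S^{\ot w}$,
and follow it by the projection of $E_S$ to the symmetric power, which
is $\Kos(\La[S],E(F))$ in the weights~$\le w$.
 This introduces a factor of~$w!$.
\end{proof}

\Section{Vanishing Theorem}

\begin{thm} \label{vanishing-theorem}
 Let $m$ be standard, $F$ a special field containing~$\mu_m$, and $Q$
a permutation module.
 Then $\K(Q\ot I\ot B(a))$ has amplitude~$\le1$ for all $a\le w$.
\end{thm}

\begin{proof}[Proof for small~$\ell$]
 We first show that the map
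\begin{equation} \label{null-map}
 H^i\K(I(a))\rarrow H^i\oK(I(a)), \qquad i\ge2,
\end{equation}
has bounded image.
 A finite transitive $G$-set $O$ corresponds to a finite extension
$L=\Hom_G(O,\overline F)$ of~$F$.
 Consider the contravariant functors
$$
 M(O)=\K(L,I_{L^\times}(a)), \qquad
 \overline M(O)=\oK(L,I_{L^\times}(a)).
$$
 Shapiro's lemma gives strict models for them: we apply $\K$ and $\oK$
to the induced module, which is a submodule of the module of functions
$O\to I(a)$.
 Let $\Theta$ be the derived functor defined in the Appendix.
 Summation over $O$ yields a commutative square
$$
\begin{array}{ccc}
 \Theta(M) & \rarrow & \Theta(\overline M) \\
 \downarrow && \downarrow \\
 \K(I(a)) & \rarrow & \oK(I(a)).
\end{array}
$$

 The left arrow has bounded cokernel on $H^{\ge2}$.
 Indeed, up to the factor $w!$ it is a retract of the analogous arrow
for the tensor powers $W^{\ot w}$.
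 Filter the latter by weight.
 The graded pieces are sums of the maps
$\Theta(\mathsf M_Y)\to\mathsf M(R[Y])$ of Proposition~A, with
$Y=(\overline F{}^\times)^q$ and
$\mathsf M(P)=\tau_{\le a-q}C^*(G,P\ot\mu_m^{\ot a-q})$.
 This $\mathsf M$ is a complex of additive functors in the degrees
from $0$ to~$w$.
 So the cones have bounded cohomology in the nonnegative degrees.

 By Proposition~\ref{factorization-prop}, a constant multiple of
$M\to\overline M$ factors through the functor
$O\mapsto\Kos(\La[L^\times],E(L))_a$.
 This functor lives in the degrees $\le w$, and it has amplitude~$\le1$
by Proposition~\ref{cofree-prop} and Lemma~\ref{lie-lemma}(c).
 The left derived functor $\Theta$ preserves these properties.
 So the upper arrow has bounded image on $H^{\ge2}$, and hence so
does~\eqref{null-map}.
 By Shapiro's lemma the same holds with $I(a)$ replaced by
$N=Q\ot I(a)$.

 We now prove the theorem by induction on~$a$, for all the fields at
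once.
 For $a<0$ the complex vanishes.
 Over $F^\circ$ one has $B=\La$, so $\K(F^\circ,N(-1))$ has
amplitude~$\le1$ by the induction assumption.
 By Lemma~\ref{two-triangles}, for $i\ge2$ the first arrow in
$$
 H^i\K(N)\rarrow H^i\K(N\ot B)\rarrow H^i\oK(N)
$$
has bounded cokernel, and the second one has bounded kernel.
 The composition has bounded image.
 Thus the middle group is bounded.
\end{proof}

 For the rest of the proof $\ell$ is large, so $m=\ell$ and $B=\La$.

\begin{lem} \label{tower-lemma}
 If $F$ is special and $[L:F]=\ell^r$, then $\K(L,I_{F^\times}(a))$ has
amplitude $\le r+1$ for $a\le w$.
\end{lem}

\begin{proof}
 Choose a tower $F=L_0\subset\dots\subset L_r=L$ with
$L_{i+1}=L_i(\alpha)$ of degree~$\ell$.
 Let $U$ run over the complements of finite sets of rational points in
$\mathbb A^1_{L_i}$.
 Evaluation at $\alpha$ maps $\cP(U)$ to $\cP(L_{i+1})$, by
Lemma~\ref{fibration-lemma}.
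 Every element of $L_{i+1}$ is the value of a polynomial of
degree~$<\ell$, and a nonzero difference of two such polynomials splits
over~$L_i$.
 So every correlator over $L_{i+1}$ comes from some~$\cP(U)$.
 Using Lemma~\ref{fibration-lemma} again, we conclude that the cokernel
of $\cP(L_i)\to\cP(L_{i+1})$ is a quotient of a cofree Lie coalgebra.

 Filter the cokernel of $V_F\to\cP(L)$ by the images of
the~$\cP(L_i)$.
 By Proposition~\ref{cofree-prop} and Lemma~\ref{lie-lemma}(a), each of
the $r+1$ successive quotients has cohomology in the degrees~$\le1$
only, in the weights~$\le w$.
 By Lemma~\ref{lie-lemma}(b--c), the complex
$\Kos(\La[F^\times],E(L))_a$ has amplitude $\le r+1$.
 So the map $\K(L,I_{F^\times}(a))\to\oK(L,I_{F^\times}(a))$ vanishes
on $H^{>r+1}$, by Proposition~\ref{factorization-prop}.
 Its fiber is $\K(L,I_{F^\times}(a-1))$, and we finish by induction
on~$a$.
\end{proof}

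\begin{proof}[Proof of Theorem~\ref{vanishing-theorem} for large~$\ell$]
 By Shapiro's lemma and passage to the limit, it suffices to show that
$\K(F,I_{L^\times}(a))$ has amplitude~$\le1$ for every finite Galois
extension $L/F$ of special fields.
 We use induction on the order of $H=\Gal(L/F)$.

 For a maximal subgroup $H'\subset H$, consider the augmented periodic
resolution
$$
 \dotsb\rarrow\La[H/H']\rarrow\La[H/H']\rarrow\La,
$$
with $\La$ in homological degree~$0$.
 Let $Q_*$ be the tensor product of these complexes over all~$H'$.
 Then $Q_0=\La$, and for $r\ge1$ the module $Q_r$ is a sum of
the permutation modules of proper subgroups of index~$\le\ell^r$.
 The complex $Q_*$ is contractible over every proper subgroup, since
one of its factors is.

 As $w<\ell$, a monomial of degree $\le w$ in the elements of
$L^\times$ is fixed by $H$ only if all its factors are.
 So the graded pieces of $I_{L^\times}/I_{F^\times}$ are sums of modules
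induced from proper subgroups, and the map
$\K(Q_*\ot I_{F^\times}(a))\to\K(Q_*\ot I_{L^\times}(a))$ is
a quasi-isomorphism.
 Its source has amplitude~$\le1$ by Lemma~\ref{tower-lemma}.
 The complex $\K(Q_{\ge1}\ot I_{L^\times}(a))$ has amplitude~$\le0$ by
the induction assumption.
 It remains to use the exact sequence
$0\to\La\to Q_*\to Q_{\ge1}\to0$.
\end{proof}

 It is important that a fixed supply of roots of unity suffices for all
the moduli.

\begin{cor} \label{all-moduli}
 There is a power $m_0$ of~$\ell$, depending only on $\ell$ and $w$ and
equal to $\ell$ for large~$\ell$, such that the conclusion of
Theorem~\textup{\ref{vanishing-theorem}} holds for all powers $m$
of~$\ell$ and all special fields containing~$\mu_{m_0}$.
\end{cor}

\begin{proof}
 Let $X_e$ be the complex $\K(Q\ot I\ot B(a))$ for the modulus~$\ell^e$.
 By the norm residue theorem, the reduction maps
$H^j(L,\mu_{\ell^{e+1}}^{\ot j})\to H^j(L,\mu_{\ell^e}^{\ot j})$ are
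surjective for all fields~$L$.
 Looking at the graded pieces, we see that the $X_e$ form short exact
sequences as in Lemma~\ref{lifting-lemma}.
 For large $\ell$ the assertion follows by induction on~$e$.
 For small $\ell$ let $c$ be the constant of
Theorem~\ref{vanishing-theorem}, and apply Lemma~\ref{lifting-lemma}
with $\ell^b=m_0=\ell^4c^2$.
\end{proof}

\Section{Comparison Theorem}

 We can now prove our main results, first over a field and then over
a variety.

\begin{thm} \label{field-theorem}
 There is a constant which annihilates the kernel and the cokernel
of\/~$\theta^i_N$ for all fields $F$ of characteristic different
from~$\ell$, all powers $m$ of~$\ell$, all~$i$, and all $N\in\F_F$ of
weights\/~$\le w$.
\end{thm}

\begin{proof}
 We treat the objects of weights $\le n$ by induction on~$n\le w$.
 Both sides vanish for $i>n$, by~\eqref{ext-vanishing}; this also
settles the case $n<0$.

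 Consider the cokernel first.
 We may assume that $i\ge2$ and that $F$ is perfect.
 If the restriction of a class $\xi\in H^i\K(N)$ to a finite extension
$L$ lies in the image of~$\theta$, then so does $[L:F]\xi$.
 This follows from Shapiro's lemma and the maps
$N\to N\ot\La[G/G_L]\to N$.
 Adjoin to $F$ the roots of $x^{m_0\nu}-1$; the $\ell$-part of
the degree divides a constant.
 Then pass to the fixed field of a Sylow pro-$\ell$ subgroup, using
the fact that both sides commute with filtered unions of fields.
 In this way we may assume that $F$ is special and
contains~$\mu_{m_0}$.

 Filtering $N$ by weight and applying Corollary~\ref{all-moduli}, we
see that $\K(N\ot I\ot B)$ has amplitude~$\le1$.
 So for a constant $c$ the class $c\xi$ dies in $H^i\K(N\ot J)$, where
$J\in\F_F$ is a large enough member of the filtered union $I\ot B$.
 The triple
$$
 0\rarrow N\rarrow N\ot J\rarrow N\ot(J/\La)\rarrow0
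$$
is exact in $\F_F$, and its last term has weights $\le n-1$.
 Thus $c\xi$ is the boundary of a class in $H^{i-1}\K(N\ot(J/\La))$.
 By the induction assumption, a constant multiple of this class lies in
the image of~$\theta$.
 Hence so does a constant multiple of~$\xi$.

 For the kernel we use induction on $i\le n$, the case $i=0$ being
known.
 Let $x\in\Ext^i(\La,N)$ and $\theta x=0$.
 There is an admissible monomorphism $N\to N'$ killing~$x$.
 Replacing $N'$ with $N'/\Fil^{n+1}N'$, we may assume that it has
weights~$\le n$.
 Write $x=\partial y$ with $y\in\Ext^{i-1}(\La,N'/N)$.
 Then $\theta y$ comes from $H^{i-1}\K(N')$.
 By the bound on the cokernel, $c\theta y=\theta y'$ for a constant $c$
and some $y'$ coming from $\Ext^{i-1}(\La,N')$.
 By induction, a constant annihilates $cy-y'$, and hence also
$\partial(cy-y')=cx$.
\end{proof}

\begin{thm} \label{main-theorem}
 For every integer $j$ there is an integer $b_j\ge1$, with no prime
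divisors greater than\/ $\max(2j,j^2/4)$, which has the following
property.
 For any perfect field $K$, any integer $m\ge2$ invertible in $K$, any
algebraic variety $X$ over $K$, and any~$i$, the kernel and the cokernel
of the map
$$
 \theta_X^{m,i,j}\colon\Ext^i_{\F_X^m}(\Z/m,\Z/m(j))\rarrow
 \mathbb H^i_\Nis(X,\tau_{\le j}\R\rho_*\mu_m^{\ot j})
$$
are annihilated by~$b_j$.
\end{thm}

\begin{proof}
 For $j\le1$ one can take $b_j=1$, by~\cite[Corollary~6.4(b)]{Pos}.
 Let $j\ge2$ and $w=j$.
 Let $b$ be the product over all primes $\ell$ of the constants from
Theorem~\ref{field-theorem}; only the small primes contribute.
 For a field $F$, the idempotent completion of $\F^m_{\Spec F}$ is
the product of the categories $\F_F$ attached to the prime power
factors of~$m$.
 So $b$ annihilates the kernel and the cokernel of
$\theta_{\Spec F}^{m,i,j}$ for all $F$, $m$, and~$i$.

 By the proof of~\cite[Theorems~6.1--6.2]{Pos}, the maps
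$\theta_X^{m,i,j}$ are obtained by taking the hypercohomology of
a morphism of complexes of Nisnevich sheaves.
 On the cohomology of the stalks at a point $y$ this morphism induces
the maps~$\theta_y^{m,i,j}$.
 The cohomology sheaves of its cone therefore lie in the degrees from
$-1$ to~$j$, and each of them is annihilated by~$b^2$.
 So one can take $b_j=b^{2j+4}$.
\end{proof}

\Section{Particular Cases and Applications}

\begin{cor} \label{large-primes}
 If every prime divisor of $m$ exceeds\/ $\max(2j,j^2/4)$, then
$\theta_X^{m,i,j}$ is an isomorphism for all $X$ and~$i$.
\qed
\end{cor}

\begin{cor}
 For any smooth variety $X$ over a perfect field $K$, any prime $\ell$
invertible in $K$, and all $i$ and~$j$, the comparison maps induce an
isomorphism
$$
 \Q\ot\varprojlim_e\Ext^i_{\F_X^{\ell^e}}(\Z/\ell^e,\Z/\ell^e(j))
 \,\simeq\,\Q\ot\varprojlim_e H^i_{\mathcal M}(X,\Z/\ell^e(j)).
$$
\end{cor}

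\begin{proof}
 By Theorem~\ref{main-theorem}, the morphism of projective systems has
an inverse up to multiplication by~$b_j^2$.
\end{proof}

 Over a field $F$, the category $\F^m_{\Spec F}$ is identified
in~\cite[Theorem~3.1]{mat} with the exact category of mixed Artin--Tate
motives inside the triangulated category $\DM(F,\Z/m)$.

\begin{cor}
 Let $M$ and $N$ be mixed Artin--Tate motives over $F$ with
coefficients in\/ $\Z/m$, whose weights lie in an interval of
length~$w\ge2$.
 Then the kernel and the cokernel of
$$
 \Ext^i_{\F^m_{\Spec F}}(M,N)\rarrow\Hom_{\DM(F,\Z/m)}(M,N[i])
$$
are annihilated by an integer which depends only on~$w$ and has no
prime divisors greater than\/ $\max(2w,w^2/4)$.
\end{cor}

\begin{proof}
 The weight filtrations of $M$ and $N$ have at most $w+1$ steps, so we
may assume that each of the two objects has a single weight.
 By adjunction, the map is then a direct sum of the maps
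$\theta^{m,i,j}_{\Spec L}$ with $j\le w$ and $L$ finite over~$F$.
\end{proof}

\begin{rem}
 What remains of the $K(\pi,1)$-conjecture in a given weight is
a question about torsion of bounded exponent at finitely many primes.
 The method of this paper cannot remove this torsion as it stands.
 The $j$-th Chern class detects the $K$-theory of a field only up to
the factor $(j-1)!$, so the proof of Proposition~\ref{section-prop}
gives no information modulo the primes $\ell<j$.
\end{rem}

\bigskip
\section*{Appendix. Transfers up to Bounded Torsion}
\medskip

 Let $G$ be any profinite group and $R=\Z_{(\ell)}$.
 For a contravariant functor $M$ from finite transitive $G$-sets to
$R$-modules, let $\Theta_0(M)$ be the quotient of $\bigoplus_OM(O)$ by
the relations
$$
 f^*x=\deg(f)\,x, \qquad f\colon O'\to O,\quad x\in M(O).
$$
 Let $\Theta$ be the left derived functor of~$\Theta_0$.
 For a discrete $G$-set $Z$, the functor $O\mapsto R[\Hom_G(O,Z)]$ is
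projective.
 The rule $f\mapsto\sum_{o\in O}f(o)$ identifies its image under
$\Theta_0$ with $R[Z]^G$.

 Let $\mathsf M$ be a covariant $R$-linear functor from finitely
generated permutation $R[G]$-modules to $R$-modules, extended to all
permutation modules by direct sums.
 For a discrete $G$-set $Y$ put
$$
 \mathsf M_Y(O)=\mathsf M(R^O)\ot R[\Hom_G(O,Y)],
$$
where $R^O$ is the module of functions on~$O$.
 The direct image maps $f_*\colon R^O\to R[Y]$ define a natural morphism
$\Theta(\mathsf M_Y)\to\mathsf M(R[Y])$.
 Its source depends only on the restriction maps of~$\mathsf M$.

\begin{propA}
 The $k$-th homology of the cone of\/
$\Theta(\mathsf M_Y)\to\mathsf M(R[Y])$ is annihilated by a power
of~$\ell$ depending only on~$k$.
\end{propA}

\begin{proof}
 We may assume that $Y=G/H$ is transitive.
 The transitive $G$-sets over $Y$ are the same as the transitive
$H$-sets.
 The functor which takes a presheaf $M'$ on this category to
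$O\mapsto\bigoplus_{O\to Y}M'(O)$ is exact, preserves projectives, and
commutes with~$\Theta_0$.
 So, replacing $G$ by $H$, we may assume that $Y$ is a point.
 Resolving $\mathsf M$ by direct sums of representable functors, we may
further assume that $\mathsf M=\Hom_G(P,-)$, where $P=R[S]$ for a finite
$G$-set~$S$.
 Then $M=\mathsf M_Y$ is the functor $G/H\mapsto P^H$, and the map
$\Theta(M)\to P^G$ is given by the traces.

 Choose $n=k+2$.
 Let $Z$ be the free commutative simplicial monoid on the pointed
simplicial $G$-set $\mathbb S^n\wedge S_+$, with the base point as
the unit, where $\mathbb S^n=\Delta^n/\partial\Delta^n$.
 Write $P_\bullet=\widetilde R[\mathbb S^n]\ot P$; its normalized chain
complex is~$P[n]$.
 The multiplicative map sending each generator $z$ to $1+z$ is
a $G$-equivariant isomorphism of simplicial modules
\begin{equation} \label{steenrod}
 \widetilde R[Z]\simeq\textstyle\bigoplus_{d\ge1}\Sym^dP_\bullet.
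\end{equation}
 For $0<i<d$, multiplication by $\binom di$ on $\Sym^dP_\bullet$
factors equivariantly through $\Sym^iP_\bullet\ot\Sym^{d-i}P_\bullet$.
 By the Eilenberg--Zilber theorem, the latter is equivariantly homotopy
equivalent to a complex in the degrees~$\ge2n$.
 For $d\ge2$ the greatest common divisor of these binomial coefficients
divides $\ell$ in~$R$.
 Hence the projection onto the summand with $d=1$,
$$
 \widetilde R[Z]^G\rarrow P^G[n],
$$
is split surjective, and the homology of its kernel is annihilated
by $\ell$ in the degrees~$<2n$.

 For an open subgroup $H$, the monoid of fixed points $Z^H$ is the free
commutative monoid on $\mathbb S^n\wedge(H\backslash S)_+$.
 Apply~\eqref{steenrod} to this monoid and the trivial group.
 We find that the natural map $\widetilde R[Z^H]\to P^H[n]$ is also
surjective, with the homology of its kernel annihilated by $\ell$ in
the degrees~$<2n$.

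 The functor $G/H\mapsto\widetilde R[Z^H]$ is a complex of projectives,
and $\Theta_0$ takes it to $\widetilde R[Z]^G$.
 So, applying $\Theta$, we obtain maps
$$
 \widetilde R[Z]^G\rarrow\Theta(M)[n]\rarrow P^G[n],
$$
whose composition is the projection considered above.
 In the degrees $\le2n$, the homology of the cone of the first map is
annihilated by~$\ell^{2n}$, and that of the cone of the composition is
annihilated by~$\ell$.
 Therefore $\ell^{2n+1}$ annihilates the homology of the cone of
the second map in the degree $n+k$.
\end{proof}

\bigskip
\end{document}
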